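\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\Cst}{\textup{C}^*}
\newcommand{\Co}{\textup{C}}
\newcommand{\SN}{\textup{S}^+_N(\textup{R})}
\newcommand{\bt}{\boxtimes_{\textup{R}}}
\newcommand{\id}{\mathrm{id}}

\title{Anyonic Quantum Permutations and a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anshu, Bhattacharjee, Rahaman and Roy
that the anyonic quantum permutation group is the universal braided compact
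quantum group over $\mathbb{Z}/N\mathbb{Z}$ acting on $N$ points. One norm
estimate shows that the matrix of an arbitrary action is unitary. The proof
needs no bosonization, no Haar state, no antipode and no result about ordinary
compact quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Braided compact quantum groups were introduced by Meyer, Roy and Woronowicz
\cite{MRW16}. They differ from the compact quantum groups of \cite{Wor} in that
the comultiplication takes values in a twisted tensor product \cite{MRW14},
whose two factors need not commute. The basic example is $\textup{SU}_q(2)$ for
complex $q$, where the twist comes from an action of the circle \cite{KMRW}.
When the twist comes from an action of $\mathbb{Z}/N\mathbb{Z}$ and a primitive
$N$-th root of unity $\omega$, the quantum group is called \emph{anyonic}.

Wang \cite{Wang} showed that the space $X_N$ of $N$ points has a universal
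compact quantum group of symmetries, the quantum permutation group
$\textup{S}_N^+$. Anshu, Bhattacharjee, Rahaman and Roy \cite{ABRR} let
$\mathbb{Z}/N\mathbb{Z}$ rotate $X_N$, defined an anyonic counterpart $\SN$ by
generators and relations, and proved the following
\cite[Theorems 1.1 and 1.4]{ABRR}.

\begin{theorem}\label{thm:intro}
For every $N$ and every primitive $N$-th root of unity $\omega$, $\SN$ is an
anyonic compact quantum group, and it is the anyonic quantum symmetry group of
$X_N$.
\end{theorem}

The purpose of this article is to prove this theorem by elementary means. Let us
explain where the difficulty lies. An action of an anyonic compact quantum group
$G$ on $X_N$ is described by an $N\times N$ matrix $a$ over $\Co(G)$, and one
must show that $a$ satisfies the five families of relations defining $\SN$.
Three of them say that the action is a unital $*$-homomorphism. The other two do
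not follow from this (Remark \ref{rem:hypotheses}). In
\cite[Proposition 3.5]{ABRR} the missing relations are obtained by passing to
the bosonization of $G$ and appealing to the fact that it is an ordinary compact
quantum group. Roy's earlier work over the circle \cite{Roy} also proves
universality through the bosonization. For ordinary compact quantum groups, the
usual argument rests in turn on the Haar state and the dense Hopf $*$-algebra;
see, for instance, \cite[Proposition 2.3]{Sol}.

We first observe that the two missing families amount to $a^*a=1$ and $aa^*=1$.
The Podle\'s condition makes $a$ right invertible, so only the first equation
needs proof, and it says that $a_{0k}=0$ for $k\neq0$. This we get from a
maximum principle. Put $s=\sum_k a_{0k}a_{0k}^*$ and slice $\Delta_G(s)$ by a
$\mathbb{Z}/N\mathbb{Z}$-invariant state at which $s$ attains its norm. The
result is the inequality
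\[
\|s\|1\ \geq\ \|s\|1+\varepsilon\sum_{k\neq0}a_{0k}a_{0k}^*
\qquad\text{for some }\varepsilon>0,
\]
which finishes the argument. Reading the relations in this way also removes the
computations in the construction of the comultiplication of $\SN$
\cite[Proposition 2.10]{ABRR}: it exists because products of unitaries are
unitary and composites of homomorphisms are homomorphisms. Beyond elementary
$\Cst$-algebra theory, we use only those formal properties of the twisted tensor
product that are needed to state the theorem.

Several of the supporting ideas are known. The overall scheme is Wang's, and the
comparison of coefficients in Lemma \ref{lem:dictionary} is the one made in
\cite{ABRR}. Describing a quantum symmetry group by a unitary matrix that
respects the product and the unit goes back to Banica \cite{Ban}. So{\l}tan
\cite[Theorem 2.1]{Sol} uses the Podle\'s condition to pass from an isometry to
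a unitary, for actions that are assumed to preserve a faithful state. Our proof
of bisimplifiability is the standard one from \cite[Section 4]{KMRW}. What we
add is the maximum principle (Proposition \ref{prop:maximum}) and the reduction
of the theorem to it.

The article is arranged as follows. Section \ref{sec:groups} recalls the
definitions, interprets the relations and constructs $\SN$
(Proposition \ref{prop:comult}). Section \ref{sec:symmetries} proves the maximum
principle and the universal property (Theorem \ref{thm:main}), which we obtain
for all actions, faithful or not.

Finally, we mention two later developments. Habbestad and Neshveyev
\cite[Section 3]{HN} recover $\SN$ from $\textup{S}_N^+$ by Majid's
transmutation, working with braided Hopf $*$-algebras, where an antipode is part
of the data. Krajczok and So{\l}tan \cite{KS} study the Haar state and the
antipode of the braided $\textup{SU}_q(2)$ at the $\Cst$-level. Neither
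development is needed here.

\subsection*{Notations}
We fix $N\geq1$ and a primitive $N$-th root of unity $\omega$, and write
$\ZN=\mathbb{Z}/N\mathbb{Z}$. Matrix indices and summation indices run over
$\ZN$. All $\Cst$-algebras are unital, and $\otimes$ is the minimal tensor
product. A product of subspaces of a $\Cst$-algebra means the closed linear span
of the products of their elements. Homomorphisms are applied to matrices entry
by entry.

\section{Anyonic compact quantum groups - definitions and the main example}
\label{sec:groups}

In this section we recall the setting of \cite{MRW16,ABRR} and construct $\SN$.

A \emph{$\ZN$-$\Cst$-algebra} is a $\Cst$-algebra $X$ with an action $\rho$ of
$\ZN$ by automorphisms. An element $x$ is \emph{homogeneous of degree $n$} if
$\rho_t(x)=\omega^{tn}x$ for all $t$, and $X$ is the direct sum of its
homogeneous subspaces. A \emph{morphism} of $\ZN$-$\Cst$-algebras is an
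equivariant unital $*$-homomorphism.

\begin{definition}\label{def:tensor}
Let $X$ and $Y$ be $\ZN$-$\Cst$-algebras. Represent $X$ faithfully on a Hilbert
space $\mathcal{L}$ that carries a unitary $U$ with $U^N=1$ and
$UxU^*=\rho_1(x)$. Define $*$-homomorphisms from $X$ and $Y$ to
$\mathbb{B}(\mathcal{L})\otimes Y$ by
\[
j_1(x)=x\otimes1,\qquad j_2(y)=U^{-n}\otimes y\quad\text{for $y$ of degree $n$}.
\]
The \emph{braided tensor product} associated with the bicharacter
$\textup{R}(m,n)=\omega^{mn}$ is the $\Cst$-algebra $X\bt Y=j_1(X)j_2(Y)$.
\end{definition}

This is \cite[Definition 2.3]{ABRR} with the braiding unitaries written out. For
$x$ of degree $m$ and $y$ of degree $n$ we have
\begin{equation}\label{eq:commute}
j_1(x)j_2(y)=\omega^{mn}j_2(y)j_1(x).
\end{equation}
By \cite{MRW14,MRW16}, $\bt$ is a monoidal structure. Explicitly, $X\bt Y$ does
not depend on $(\mathcal{L},U)$, and it has a unique $\ZN$-action making $j_1$
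and $j_2$ morphisms. Two morphisms $\pi_1,\pi_2$ induce a morphism
$\pi_1\bt\pi_2$ sending $j_1(x)j_2(y)$ to $j_1(\pi_1(x))j_2(\pi_2(y))$. The two
bracketings of a triple product are isomorphic, compatibly with the embeddings
$j_1,j_2,j_3$ of the factors.

A $\ZN$-invariant state $\varphi$ on $Y$ vanishes in all nonzero degrees. Hence
the ordinary slice map $\id\otimes\varphi$ restricts to a unital positive map
\begin{equation}\label{eq:slice}
E_\varphi\colon X\bt Y\to X,\qquad
E_\varphi\bigl(j_1(x)j_2(y)j_1(x')\bigr)=\varphi(y)\,xx'.
\end{equation}

\begin{definition}[\cite{MRW16}]
An \emph{anyonic compact quantum group} $G$ consists of a $\ZN$-$\Cst$-algebra
$A=\Co(G)$ and a morphism $\Delta_G\colon A\to A\bt A$ that is
\begin{enumerate}
\item coassociative:
$(\Delta_G\bt\id)\circ\Delta_G=(\id\bt\Delta_G)\circ\Delta_G$;
\item bisimplifiable: $\Delta_G(A)j_1(A)=\Delta_G(A)j_2(A)=A\bt A$.
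\end{enumerate}
A morphism $\psi\colon\Co(H)\to\Co(G)$ is a \emph{Hopf $*$-homomorphism} if
$\Delta_G\circ\psi=(\psi\bt\psi)\circ\Delta_H$.
\end{definition}

\begin{definition}[{\cite[Definition 2.7]{ABRR}}]\label{def:relations}
Let $Q=\Co(\SN)$ be the universal unital $\Cst$-algebra generated by the entries
of a matrix $q=(q_{ij})$ such that, for all $i,j,k$,
\begin{align}
q_{i0}&=\delta_{i0},\tag{R1}\label{R1}\\
q_{ij}^*&=\omega^{-i(i-j)}q_{-i,-j},\tag{R2}\label{R2}\\
q_{k,i+j}&=\sum_l\omega^{-l(i-k+l)}q_{k-l,i}\,q_{lj},\tag{R3}\label{R3}\\
q_{0j}&=\delta_{0j},\tag{R4}\label{R4}\\
q_{i+j,k}&=\sum_l\omega^{-i(l-j)}q_{jl}\,q_{i,k-l}.\tag{R5}\label{R5}
\end{align}
\end{definition}

The next lemma explains the last two relations. It also shows that every
$\Cst$-seminorm is at most $1$ on the generators, so that $Q$ exists.

\begin{lemma}\label{lem:unitary}
Let $a$ be a matrix over a unital $*$-algebra that satisfies
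\eqref{R1}--\eqref{R3}. Then $a$ satisfies \eqref{R4} if and only if $a^*a=1$,
and it satisfies \eqref{R5} if and only if $aa^*=1$.
\end{lemma}

\begin{proof}
The first claim holds because, by \eqref{R2} and \eqref{R3},
\[
(a^*a)_{ij}=\sum_l\omega^{-l(l-i)}a_{-l,-i}\,a_{lj}=a_{0,j-i}.
\]
For the second, put $l=k+n$ on the right-hand side of \eqref{R5}. Substitute
$a_{i,-n}=\omega^{i(i+n)}a_{-i,n}^*$ from \eqref{R2}, and then expand
$a_{j,k+n}$ by \eqref{R3}. That side becomes
\[
\omega^{i(i+j-k)}\sum_n a_{j,k+n}\,a_{-i,n}^*
=\omega^{i(i+j-k)}\sum_m\omega^{-m(k-j+m)}a_{j-m,k}\,(aa^*)_{m,-i}.
\]
If $aa^*=1$, only $m=-i$ contributes and the value is $a_{i+j,k}$, so \eqref{R5}
holds. Conversely, assume \eqref{R5} and take $k=0$. By \eqref{R1} only $m=j$
contributes, and we get $\delta_{i+j,0}=\omega^{i(i+j)}(aa^*)_{j,-i}$. Hence
$aa^*=1$.
\end{proof}

To explain the first three relations we bring in the finite space. Identify
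$X_N$ with $\ZN$ and let $\rho_t(f)(x)=f(x+t)$ for $f\in\Co(X_N)$. The function
$v(x)=\omega^x$ is a unitary of degree $1$ with $v^N=1$, and its powers form a
basis of $\Co(X_N)$. In the notation of \cite{ABRR}, $v^i=NP_i$.

Let $A$ be a $\ZN$-$\Cst$-algebra. Inside $\Co(X_N)\bt A$ we omit $j_1$ and
$j_2$, so that \eqref{eq:commute} reads $bv^l=\omega^{-ln}v^lb$ for $b\in A$ of
degree $n$. \emph{Every element of $\Co(X_N)\bt A$ is uniquely of the form
$\sum_iv^ib_i$, and the coefficients $b_i\in A$ depend continuously on it.}
Indeed, in Definition \ref{def:tensor} we may take $\mathcal{L}=\ell^2(\ZN)$
with $ve_i=e_{i+1}$ and $Ue_i=\omega^ie_i$. Then $\sum_iv^ib_i$ is a matrix in
$M_N(A)$ whose zeroth column is $(b_i)_i$. This gives uniqueness and continuity,
and shows that the dense subspace of such sums is closed.

Call $a\in M_N(A)$ \emph{graded} if each $a_{ij}$ is homogeneous of degree
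$j-i$. By uniqueness of coefficients, the formula
\begin{equation}\label{eq:eta}
\eta_a(v^j)=\sum_iv^ia_{ij}
\end{equation}
defines a bijection $a\mapsto\eta_a$ from graded matrices onto equivariant
linear maps $\Co(X_N)\to\Co(X_N)\bt A$.

\begin{lemma}\label{lem:dictionary}
Let $a\in M_N(A)$ be graded. Then $\eta_a$ is a morphism if and only if $a$
satisfies \eqref{R1}--\eqref{R3}. In that case
\begin{equation}\label{eq:compose}
(\eta_a\bt\id)\circ\eta_a=\eta_{j_1(a)j_2(a)},\qquad
(\id\bt\pi)\circ\eta_a=\eta_{\pi(a)},
\end{equation}
where $j_1(a)j_2(a)$ is the matrix product in $M_N(A\bt A)$ and
$\pi\colon A\to B$ is any morphism.
\end{lemma}

\begin{proof}
Relation \eqref{R1} says that $\eta_a(1)=1$. Moving powers of $v$ to the left
gives
\begin{align*}
\eta_a(v^j)^*&=\sum_iv^{-i}\,\omega^{i(i-j)}a_{ij}^*,\\
\eta_a(v^i)\eta_a(v^j)&=\sum_kv^k\sum_l\omega^{-l(i-k+l)}a_{k-l,i}\,a_{lj}.
\end{align*}
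So \eqref{R2} says that $\eta_a(v^j)^*=\eta_a(v^{-j})$, and \eqref{R3} says that
$\eta_a(v^i)\eta_a(v^j)=\eta_a(v^{i+j})$. The matrices $j_1(a)j_2(a)$ and
$\pi(a)$ are graded, and \eqref{eq:compose} is read off from \eqref{eq:eta}.
\end{proof}

The two lemmas describe $Q$ without any phase factors.

\begin{proposition}\label{prop:universal}
There is a unique $\ZN$-action on $Q$ for which $q$ is graded. The matrix $q$ is
unitary and $\eta_q$ is a morphism. Conversely, if $a\in M_N(A)$ is a graded
unitary and $\eta_a$ is a morphism, then there is a unique morphism
$\psi\colon Q\to A$ with $\psi(q)=a$.
\end{proposition}

\begin{proof}
Give $q_{ij}$ the degree $j-i$. Relations \eqref{R1} and \eqref{R4} are then
homogeneous, and so are \eqref{R2}, \eqref{R3} and \eqref{R5}, of degrees $i-j$,
$i+j-k$ and $k-i-j$. Hence $\rho_t(q_{ij})=\omega^{t(j-i)}q_{ij}$ defines an
action. By Lemmas \ref{lem:unitary} and \ref{lem:dictionary}, a graded matrix
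$a$ satisfies \eqref{R1}--\eqref{R5} exactly when it is unitary and $\eta_a$ is
a morphism. This gives the remaining claims; $\psi$ is equivariant because it
preserves the degrees of the generators.
\end{proof}

\begin{proposition}\label{prop:comult}
There is a unique morphism $\Delta\colon Q\to Q\bt Q$ with
$\Delta(q)=j_1(q)j_2(q)$. It is coassociative and bisimplifiable.
\end{proposition}

\begin{proof}
The graded matrix $j_1(q)j_2(q)$ is a product of unitaries, and by
\eqref{eq:compose} its associated map is a composite of morphisms. So
Proposition \ref{prop:universal} provides $\Delta$. Both
$(\Delta\bt\id)\circ\Delta$ and $(\id\bt\Delta)\circ\Delta$ send $q$ to
$j_1(q)j_2(q)j_3(q)$, so they agree.

The space $L=\Delta(Q)j_2(Q)$ contains $1$ and the entries of
$j_1(q)=\Delta(q)j_2(q)^*$. By \eqref{eq:commute},
\[
L\,j_1(q_{ij})=\Delta(Q)\,j_1(q_{ij})\,j_2(Q)\subseteq\Delta(Q)\,L\,j_2(Q)=L.
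\]
By \eqref{R2}, the monomials in the $q_{ij}$ span a dense subspace of $Q$. Hence
$L$ contains $j_1(Q)$, and therefore $j_1(Q)j_2(Q)=Q\bt Q$. Likewise
$L'=j_1(Q)\Delta(Q)$ contains $1$ and the entries of $j_2(q)=j_1(q)^*\Delta(q)$,
so $j_2(q_{ij})L'\subseteq L'$ and $L'=Q\bt Q$. Taking adjoints gives
$\Delta(Q)j_1(Q)=Q\bt Q$.
\end{proof}

\begin{definition}[\cite{ABRR}]
The \emph{anyonic quantum permutation group} $\SN$ is the anyonic compact
quantum group $(Q,\Delta)$.
\end{definition}

\section{Anyonic quantum symmetries of \texorpdfstring{$N$}{N} points}
\label{sec:symmetries}

We now prove the universal property, starting with the definitions that it
involves.

\begin{definition}[\cite{Roy,ABRR}]\label{def:action}
An \emph{action} of an anyonic compact quantum group $G$ on $X_N$ is a morphism
$\eta\colon\Co(X_N)\to\Co(X_N)\bt\Co(G)$ such that
\begin{enumerate}
\item $(\id\bt\Delta_G)\circ\eta=(\eta\bt\id)\circ\eta$;
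\item $\eta(\Co(X_N))\,j_2(\Co(G))=\Co(X_N)\bt\Co(G)$ (the Podle\'s condition).
\end{enumerate}
The action $\eta=\eta_a$ is \emph{faithful} if its coefficients $a_{ij}$
generate $\Co(G)$ as a $\Cst$-algebra (see Remark \ref{rem:faithful}).
\end{definition}

\begin{definition}[\cite{ABRR}]
The objects of the category $\mathcal{C}(X_N)$ are the pairs $(G,\eta)$ with
$\eta$ a faithful action of $G$ on $X_N$. An arrow
$(G_1,\eta_1)\to(G_2,\eta_2)$ is a Hopf $*$-homomorphism
$\psi\colon\Co(G_2)\to\Co(G_1)$ with $(\id\bt\psi)\circ\eta_2=\eta_1$. The
\emph{anyonic quantum symmetry group} of $X_N$ is the terminal object of this
category, if there is one.
\end{definition}

\begin{lemma}\label{lem:action}
Let $A=\Co(G)$, and let $a\in M_N(A)$ be a graded matrix such that $\eta_a$ is a
morphism. Then $\eta_a$ is an action if and only if $\Delta_G(a)=j_1(a)j_2(a)$
and $a$ is right invertible.
\end{lemma}

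\begin{proof}
By \eqref{eq:compose}, condition (1) of Definition \ref{def:action} says that
$\Delta_G(a)=j_1(a)j_2(a)$. For a column $b\in A^N$, the element
$\sum_j\eta_a(v^j)b_j$ has the column of coefficients $ab$. So condition (2)
says that $b\mapsto ab$ has dense range in $A^N$, or equivalently that the right
ideal $\{ab: b\in M_N(A)\}$ is dense in $M_N(A)$. A right ideal in a unital
Banach algebra is dense if and only if it contains $1$.
\end{proof}

The following maximum principle is the main step.

\begin{proposition}\label{prop:maximum}
Let $A$ be a $\ZN$-$\Cst$-algebra and $\Delta_A\colon A\to A\bt A$ a morphism.
Let $a\in M_N(A)$ be graded and right invertible, with $a_{00}=1$ and
$\Delta_A(a)=j_1(a)j_2(a)$. Then $a_{0k}=0$ for all $k\neq0$.
\end{proposition}

\begin{proof}
We may assume $A\neq0$. Put $h=aa^*$. If $ab=1$, then
$1=abb^*a^*\leq\|b\|^2h$. So $h_{kk}\geq\varepsilon1$ for all $k$, where
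$\varepsilon=\|b\|^{-2}$.

The entry $h_{kl}=\sum_ja_{kj}a_{lj}^*$ has degree $l-k$. In particular, the
positive element $h_{00}$ is fixed by $\ZN$. Choose a state at which it attains
its norm, and average this state over $\ZN$. We obtain an invariant state
$\varphi$ with
\[
\varphi(h_{00})=\|h_{00}\|,\qquad
\varphi(h_{kk})\geq\varepsilon,\qquad
\varphi(h_{kl})=0\quad(k\neq l).
\]
Now $\Delta_A(h)=j_1(a)j_2(h)j_1(a)^*$, so that
\[
\|h_{00}\|1\ \geq\ \Delta_A(h_{00})
=\sum_{k,l}j_1(a_{0k})\,j_2(h_{kl})\,j_1(a_{0l}^*).
\]
Apply the unital positive map $E_\varphi$ of \eqref{eq:slice} and use
$a_{00}=1$:
\[
\|h_{00}\|1\ \geq\ \sum_k\varphi(h_{kk})\,a_{0k}a_{0k}^*
\ \geq\ \|h_{00}\|1+\varepsilon\sum_{k\neq0}a_{0k}a_{0k}^*.
\]
Hence $a_{0k}=0$ for every $k\neq0$.
\end{proof}

Together with Proposition \ref{prop:comult}, the next result proves Theorem
\ref{thm:intro}.

\begin{theorem}\label{thm:main}
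The map $\eta_q$ is a faithful action of $\SN$ on $X_N$. For every action $\eta$
of an anyonic compact quantum group $G$ on $X_N$ there is a unique morphism
$\psi\colon\Co(\SN)\to\Co(G)$ with $(\id\bt\psi)\circ\eta_q=\eta$. It is a Hopf
$*$-homomorphism, and it is surjective if and only if $\eta$ is faithful. In
particular, $(\SN,\eta_q)$ is the terminal object of $\mathcal{C}(X_N)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:universal} and \ref{prop:comult} and Lemma
\ref{lem:action}, $\eta_q$ is an action. It is faithful because the $q_{ij}$
generate $Q$.

Write $\eta=\eta_a$ with $a$ graded. By Lemmas \ref{lem:dictionary} and
\ref{lem:action}, $a$ satisfies \eqref{R1}--\eqref{R3}, it is right invertible,
and $\Delta_G(a)=j_1(a)j_2(a)$. Proposition \ref{prop:maximum} gives \eqref{R4},
so $a^*a=1$ by Lemma \ref{lem:unitary}. Being also right invertible, $a$ is
unitary. Proposition \ref{prop:universal} now gives a unique morphism $\psi$
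with $\psi(q)=a$, and by \eqref{eq:compose} this equation is equivalent to
$(\id\bt\psi)\circ\eta_q=\eta$. Both $\Delta_G\circ\psi$ and
$(\psi\bt\psi)\circ\Delta$ send $q$ to $j_1(a)j_2(a)$, so $\psi$ is a Hopf
$*$-homomorphism. Its range is the $\Cst$-algebra generated by the $a_{ij}$.
\end{proof}

\begin{remark}\label{rem:faithful}
Our notion of faithfulness is the one used in the proof of
\cite[Proposition 3.5]{ABRR}, where it yields the surjectivity of $\psi$. The
wording of \cite[Definition 3.2]{ABRR} refers instead to the slices of $\eta$ by
$\ZN$-invariant states, and for $X_N$ it cannot be taken literally. The only
such state on $\Co(X_N)$ is $v^i\mapsto\delta_{i0}$, and it slices $\eta_q(v^j)$
to the scalar $q_{0j}$. But $Q\neq\mathbb{C}$ for $N\geq2$, since the matrices
$(\omega^{ti}\delta_{ij})_{i,j}$, $t\in\ZN$, define $N$ distinct characters of
$Q$. In any case, the existence and uniqueness of $\psi$ in Theorem
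\ref{thm:main} assume no faithfulness of any kind.
\end{remark}

\begin{remark}\label{rem:hypotheses}
The proof of Theorem \ref{thm:main} uses neither the coassociativity nor the
bisimplifiability of $\Delta_G$. So $\SN$ is universal even among anyonic
compact quantum semigroups that act on $X_N$ with the Podle\'s condition. The
equation $\Delta_G(a)=j_1(a)j_2(a)$, however, cannot be dropped. For $N=2$, let
$u\in A$ be a self-adjoint unitary of degree $1$. Since $u$ and $v$ anticommute,
$v\mapsto(u+v)/\sqrt2$ defines a morphism $\Co(X_2)\to\Co(X_2)\bt A$. Its matrix
\[
\begin{pmatrix}1&u/\sqrt2\\0&1/\sqrt2\end{pmatrix}
\]
is invertible but not unitary, so it satisfies neither \eqref{R4} nor
\eqref{R5}.
\end{remark}

\end{document}
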